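\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{qn}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\title{The Erd\H{o}s--Sauer problem for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can an $n$-vertex $k$-uniform hypergraph have if it has no $r$-regular subgraph? For graphs this is the Erd\H{o}s--Sauer problem, whose answer has order $r^2n\log\log n$ when $r\geq 3$ and $n$ is large. For $k\geq 3$, the answer was known asymptotically in the range $r<k$. We determine it up to an absolute constant factor for all $k\geq 3$, all $r\geq 2$ and large $n$, by showing that it lies between $\frac16 r^{1/(k-1)}\binom{n}{k-1}$ and $r^{1/(k-1)}\binom{n}{k-1}$.

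We also determine when the hypergraph of all edges through one vertex is asymptotically optimal: this happens exactly for $r\leq 2^{k-1}$. If $r$ divides $k$ and $k\geq 16r^2\log r$, then we show that it is the unique extremal example for large $n$. These results answer a question and prove a conjecture of Kim from 2016. The conjecture was previously known for $r\leq 4$.

The proofs start from the method by which Chakraborti, Janzer, Methuku and Montgomery find regular subgraphs, namely as sunflowers among matchings with a common vertex set. We use it to show that, in a hypergraph with no $r$-regular subgraph, all but $\eps n^{k-1}$ edges can be covered by a bounded number of vertices.
\end{abstract}

\section{Introduction}

A non-empty hypergraph is \emph{$r$-regular} if each of its vertices lies in exactly $r$ edges. Let $f_k(n,r)$ be the largest number of edges in an $n$-vertex $k$-uniform hypergraph (a \emph{$k$-graph}) with no $r$-regular subgraph.

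The problem of estimating $f_2(n,r)$ was raised by Erd\H{o}s and Sauer \cite{Erd75} in 1975. For fixed $r\geq 3$, Pyber \cite{Pyb} proved that $f_2(n,r)=O(n\log n)$, while Pyber, R\"odl and Szemer\'edi \cite{PRS} constructed examples with $\Omega(n\log\log n)$ edges. Janzer and Sudakov \cite{JS} showed that these examples have the right order of magnitude. Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM} then found the dependence on $r$, proving that $f_2(n,r)=\Theta(r^2n\log\log n)$, with absolute implied constants, once $n$ is large in terms of $r$.

For $k\geq 3$, the basic example is the \emph{full star}, which consists of all $\binom{n-1}{k-1}$ edges through a given vertex and has no $r$-regular subgraph for any $r\geq 2$. In 2009, Mubayi and Verstra\"ete \cite{MV} proved that the full star is extremal for $r=2$ when $k\geq 4$ is even and $n$ is large. For odd $k$, Han and Kim \cite{HK} showed that the extremal example is a full star together with a largest matching avoiding its centre. Closely related to the case $r=2$ is the problem of Erd\H{o}s and F\"uredi on two disjoint pairs of edges with the same union (see \cite{Fur}), which was recently solved for $k\geq 4$ by Huang, Ma and Yang \cite{HMY}. Larger values of $r$ were studied by Kim, who proved the following.

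\begin{theorem}[Kim \cite{Kim}]\label{thm:Kim}
If $2\leq r\leq k-1$, then $f_k(n,r)=(1+o(1))\binom{n-1}{k-1}$. If $r\in\{3,4\}$, $r$ divides $k$, $k$ is sufficiently large and $n$ is large in terms of $k$, then the full star is the unique extremal example.
\end{theorem}

Kim noted that the first statement fails when $r$ is much larger than $k$, and asked for the smallest $r$ at which it fails. He conjectured that the second statement extends to every degree.

\begin{conj}[Kim \cite{Kim}]\label{conj:Kim}
For each $r\geq 2$, each sufficiently large multiple $k$ of $r$ and each $n$ that is large in terms of $k$, we have $f_k(n,r)=\binom{n-1}{k-1}$, and the full star is the unique extremal example.
\end{conj}

The restriction on $r$ in Theorem~\ref{thm:Kim} is close to a natural barrier. In a random $k$-graph with edge probability $n^{-k/r}$, the expected number of $r$-regular subgraphs of any fixed order is $O(1)$. Hence there are $k$-graphs with $\Omega(n^{k-k/r})$ edges and no $r$-regular subgraph of bounded order. When $r>k$, it is therefore impossible to prove that $f_k(n,r)=O(n^{k-1})$ by forbidding finitely many configurations. In view of the graph case, one might even expect an unbounded extra factor.

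In this paper we show that there is no such factor, we determine the dependence on $r$ up to an absolute constant, and we settle Kim's question and conjecture. Our two main results are as follows.

\begin{theorem}\label{thm:main}
For all $k\geq 3$ and $r\geq 2$, the limit $\pi(k,r)=\lim_{n\to\infty} f_k(n,r)/\binom{n}{k-1}$ exists, and
\[
\pi(k,r)\leq \big\lceil r^{1/(k-1)}\big\rceil-1.
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
Let $r\geq 2$, let $k\geq 16r^2\log r$ be a multiple of $r$, and let $n$ be sufficiently large. Then the only $n$-vertex $k$-graphs with at least $\binom{n-1}{k-1}$ edges and no $r$-regular subgraph are the full stars. In particular, Conjecture~\ref{conj:Kim} is true.
\end{theorem}

The divisibility condition is necessary. Indeed, if one edge is added to a full star, then any $r$-regular subgraph of the result has exactly $r+1$ edges, which forces $r$ to divide $k$. Theorem~\ref{thm:main} is complemented by two constructions, the first of which is the one used by Kim for large $r$.

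\begin{prop}\label{prop:lower}
Let $k\geq 3$, $r\geq 2$ and $s=\max\{1,\lfloor r^{1/(k-1)}/3\rfloor\}$. Then $f_k(n,r)\geq s\binom{n-s}{k-1}$ for all $n\geq s$. In particular, $\pi(k,r)>\frac16 r^{1/(k-1)}$.
\end{prop}

\begin{prop}\label{prop:threshold}
If $k\geq 3$ and $r>2^{k-1}$, then $\pi(k,r)\geq 1+(k-1)!/(k-1)^{k-1}$.
\end{prop}

Together with Theorem~\ref{thm:main}, these give the following picture for every $k\geq 3$, where the second item answers Kim's question:
\begin{itemize}
\item for every $r\geq 2$ and large $n$, we have $\frac16 r^{1/(k-1)}\binom{n}{k-1}\leq f_k(n,r)\leq r^{1/(k-1)}\binom{n}{k-1}$, and
\item for $r\geq 2$, we have $f_k(n,r)=(1+o(1))\binom{n-1}{k-1}$ if and only if $r\leq 2^{k-1}$.
\end{itemize}

Our method also applies when $r$ grows with $n$, with a small loss.

\begin{theorem}\label{thm:uniform}
For each $k\geq 3$ there is some $C$ such that $f_k(n,r)\leq C(r\log r)^{1/(k-1)}n^{k-1}$ for all $n$ and all $r\geq 2$.
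\end{theorem}

By Proposition~\ref{prop:lower}, this is tight up to a factor of $O_k((\log r)^{1/(k-1)})$ whenever $n\geq 2k$ and $2\leq r\leq n^{k-1}$.

\subsection{Almost-covers and stability}

All of our upper bounds rest on the following structural statement.

\begin{theorem}\label{thm:cover}
For each $k\geq 3$ there is some $C$ such that the following holds for all integers $r\geq 2$ and $n,s\geq 1$. Every $n$-vertex $k$-graph with no $r$-regular subgraph has a set of at most $s$ vertices which meets all but at most
\[
C\,\frac{r\log (2rs)}{s^{k-2}}\,n^{k-1}
\]
of its edges.
\end{theorem}

The idea behind Theorem~\ref{thm:cover} is taken from \cite[Section~3]{CJMM}. One counts large matchings, finds many with the same vertex set by pigeonholing, and applies the sunflower lemma to them. The petals of the sunflower then form a regular subgraph. Earlier forms of this argument are due to Kim \cite{Kim} and to Janzer, Sudakov and Tomon \cite{JST}; see also \cite{DHL}. In \cite{CJMM} and \cite{JST}, it is applied to hypergraphs whose degrees have first been made roughly uniform, either overall or within each part. The polylogarithmic loss of the usual dyadic regularisation would be fatal here. Instead, we order the vertices greedily and run the argument at one scale, chosen by an extremal condition. This bounds the degree of the $i$th vertex by roughly $r(n/i)^{k-1}\log(2ri)$, for all $i$ at once. These bounds sum to $O(n^{k-1})$ precisely when $k\geq 3$, which is where hypergraphs part ways with graphs.

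On the way to Theorem~\ref{thm:exact} we prove a stability result. A result of this kind, in a range where $k$ is larger than $r$, was obtained in \cite{Kim}.

\begin{theorem}\label{thm:stability}
Let $k\geq 3$ and $2\leq r\leq 2^{k-2}$. For every $\eps>0$ there is some $\delta>0$ such that the following holds for large $n$. If an $n$-vertex $k$-graph has at least $(1-\delta)\binom{n}{k-1}$ edges and no $r$-regular subgraph, then some vertex lies in all but at most $\eps\binom{n}{k-1}$ of its edges.
\end{theorem}

\subsection{Preliminaries and notation}

\textbf{Tools.} An \emph{$r$-sunflower} is a collection of $r$ distinct sets, any two of which have the same intersection, called the \emph{core}. We use Rao's refinement of the sunflower theorem of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{lemma}[Rao \cite{Rao}]\label{lem:sunflower}
There is an absolute constant $\alpha$ such that, for all $r\geq 2$ and $t\geq 1$, every family of more than $(\alpha r\log(rt))^t$ sets of size $t$ contains an $r$-sunflower.
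\end{lemma}

Let $K^{(h)}(t)$ denote the complete $h$-partite $h$-graph with parts of size $t$. The only other result we need is the following, whose case $h=1$ is trivial.

\begin{lemma}[Erd\H{o}s \cite{Erd64}]\label{lem:box}
For all $h\geq 1$ and $t\geq 2$ there is some $C$ such that every $h$-graph with at most $N$ vertices and more than $CN^{h-1/t^{h-1}}$ edges contains $K^{(h)}(t)$.
\end{lemma}

Nearly all of our regular subgraphs arise in the following way.

\begin{obs}\label{obs:match}
The union of $r$ pairwise edge-disjoint non-empty matchings with the same vertex set is $r$-regular.
\end{obs}

\textbf{Notation.} We call a hypergraph \emph{$r$-free} if it has no $r$-regular subgraph. Hypergraphs have no repeated edges, and we identify them with their edge sets when convenient. We write $e(H)$ for the number of edges of $H$ and $\Delta(H)$ for its maximum degree. All logarithms are binary. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed.

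\textbf{Organization of the paper.} Section~\ref{sec:cover} contains the proofs of Theorems~\ref{thm:cover} and~\ref{thm:uniform}. Theorems~\ref{thm:main} and~\ref{thm:stability} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. The constructions are given in Section~\ref{sec:lower}, and Section~\ref{sec:concluding} describes what remains open.

\section{Almost-covers of hypergraphs without regular subgraphs}\label{sec:cover}

Let $H$ be an $n$-vertex $k$-graph. A \emph{greedy ordering} of $H$ is an ordering $v_1,\dots,v_n$ of its vertices such that each $v_i$ has maximum degree in $H_i=H-\{v_1,\dots,v_{i-1}\}$. Writing $d_i=\Delta(H_i)$, we have $d_1\geq\dots\geq d_n$, and $d_i$ is the number of edges of $H$ whose first vertex is $v_i$. Our key lemma says that this sequence decays quickly if $H$ is $r$-free.

\begin{lemma}\label{lem:decay}
For each $k\geq 3$ there is some $C_0$ such that the following holds for all $r\geq 2$. In any greedy ordering of an $r$-free $n$-vertex $k$-graph $H$, we have
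\[
d_i\leq C_0\,r\log(2ri)\left(\frac{n}{i}\right)^{k-1}\qquad\text{for all } 1\leq i\leq n.
\]
\end{lemma}

To count matchings we need a subgraph in which no vertex covers too large a share of the edges. We find one just before the index at which the claimed bound fails by the largest factor. Every edge of this subgraph meets a small set, which limits the number of vertex sets that a matching can have.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $\kappa=k2^{k+1}$, $B=2^{\kappa}(3\kappa)^{k-1}$ and $C_0=4B\alpha$, where $\alpha$ is given by Lemma~\ref{lem:sunflower}. Let $\phi(i)=\log(2ri)/i^{k-1}$, and choose $j\in[n]$ maximising $d_j/\phi(j)$. Suppose, for a contradiction, that
\begin{equation}\label{eq:large}
d_j>C_0r\phi(j)n^{k-1}.
\end{equation}
Let $a=\lceil j/2\rceil$ and $X=\{v_a,\dots,v_j\}$, so that $j/2\leq |X|\leq j$. Let $F$ consist of the edges of $H$ whose first vertex is in $X$. As $F\subset H_a$, the choice of $j$ gives
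\[
e(F)\geq \frac{jd_j}{2}\qquad\text{and}\qquad \Delta(F)\leq d_a\leq \frac{\phi(a)}{\phi(j)}\,d_j\leq 2^{k-1}d_j.
\]

Let $t=\lceil j/\kappa\rceil\leq j$. A matching in $F$ with at most $t-1$ edges meets at most $(t-1)k\Delta(F)\leq jd_j/4$ edges of $F$, so it can be extended in at least $jd_j/4$ ways. Therefore, the number of matchings of size $t$ in $F$ is at least
\[
\frac{(jd_j/4)^t}{t!}\geq \left(\frac{d_j}{4}\right)^t.
\]
The vertex set of such a matching consists of the first vertices of its edges, which lie in $X$, and $(k-1)t$ further vertices. Using $j\leq\kappa t$, the number of possible vertex sets is thus at most
\[
2^{j}\binom{n}{(k-1)t}\leq 2^{\kappa t}\left(\frac{3\kappa n}{j}\right)^{(k-1)t}=\left(B\left(\frac nj\right)^{k-1}\right)^t.
\]
Hence there is a set $U$ for which the number of matchings of size $t$ in $F$ with vertex set $U$ is at least
\[
\left(\frac{d_j\,j^{k-1}}{4Bn^{k-1}}\right)^t>\big(\alpha r\log(2rj)\big)^t\geq\big(\alpha r\log(rt)\big)^t,
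\]
where we used \eqref{eq:large}. Regarding these matchings as sets of $t$ edges, Lemma~\ref{lem:sunflower} gives an $r$-sunflower $M_1,\dots,M_r$ among them, with core $M_0$ say. The matchings $M_1\setminus M_0,\dots,M_r\setminus M_0$ are non-empty and pairwise edge-disjoint, and each has vertex set $U\setminus V(M_0)$. By Observation~\ref{obs:match}, this contradicts that $H$ is $r$-free.
\end{proof}

Theorems~\ref{thm:cover} and~\ref{thm:uniform} now follow by summation.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that $s<n$. Take the first $s$ vertices of a greedy ordering. Exactly $\sum_{i>s}d_i$ edges avoid them. Grouping the indices into the intervals $(2^as,2^{a+1}s]$ and using $k\geq 3$, we have
\[
\sum_{i>s}\frac{\log(2ri)}{i^{k-1}}\leq\sum_{a\geq 0}\frac{\log(2rs)+a+1}{(2^as)^{k-2}}\leq\frac{2\log(2rs)+4}{s^{k-2}}\leq\frac{4\log(2rs)}{s^{k-2}}.
\]
By Lemma~\ref{lem:decay}, we can therefore take $C=4C_0$.
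\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Theorem~\ref{thm:cover} with $s=\lceil (r\log r)^{1/(k-1)}\rceil$. Then $s\leq 2r^2$, so $r\log(2rs)\leq 5r\log r\leq 5s^{k-1}$. At most $sn^{k-1}$ edges meet the resulting set, and at most $5Csn^{k-1}$ edges avoid it. As $s\leq 2(r\log r)^{1/(k-1)}$, the result follows.
\end{proof}

For fixed $r$, we will use Theorem~\ref{thm:cover} in the following two forms.

\begin{corollary}\label{cor:cover}
Let $k\geq 3$ and $r\geq 2$.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is some $s$ such that, for large $n$, every $r$-free $n$-vertex $k$-graph has a set $S$ of $s$ vertices for which all but at most $\eps\binom{n}{k-1}$ edges have exactly one vertex in $S$.
\item[(b)] There is some $C$ such that every $r$-free $n$-vertex $k$-graph with maximum degree $\rho n^{k-1}$ has at most $C\rho^{1/3}n^{k-1}$ edges.
\end{itemize}
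\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cover}, there is some $C'=C'(k,r)$ such that, for every $s$, some set of at most $s$ vertices meets all but at most $C's^{-1/2}n^{k-1}$ edges. For (a), take $s$ large, enlarge this set to size $s$, and note that at most $s^2n^{k-2}$ edges have two or more vertices in it. For (b), we may assume that $0<\rho\leq 1$. Taking $s=\lceil\rho^{-2/3}\rceil$, the number of edges is at most $(s\rho+C's^{-1/2})n^{k-1}\leq(2+C')\rho^{1/3}n^{k-1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:stability}}\label{sec:main}

Corollary~\ref{cor:cover}(a) reduces both theorems to statements about boundedly many links. Given a $k$-graph $H$, a set $S\subset V(H)$ and $x\in S$, let $G_x$ be the $(k-1)$-graph of all $A\subset V(H)\setminus S$ with $A\cup\{x\}\in H$. Note that $\sum_{x\in S}e(G_x)$ counts the edges of $H$ with exactly one vertex in $S$.

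\begin{lemma}\label{lem:links}
Let $k\geq 3$, $t\geq 2$ and $r\leq t^{k-1}$. If $H$ is an $r$-free $n$-vertex $k$-graph and $x_1,\dots,x_t\in S$ are distinct, then $e(G_{x_1}\cap\dots\cap G_{x_t})=o(n^{k-1})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:box}, it is enough to show that the intersection does not contain $K^{(k-1)}(t)$. If it did, then $H$ would contain $K^{(k)}(t)$. Identify the edges of $K^{(k)}(t)$ with $\mathbb{Z}_t^k$. The cosets of the subgroup generated by $(1,\dots,1)$ partition them into $t^{k-1}\geq r$ perfect matchings, so Observation~\ref{obs:match} gives an $r$-regular subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$, and let $s$ be given by Corollary~\ref{cor:cover}(a). Let $g(m)$ be the largest number of edges in an $r$-free $k$-graph whose vertex set is a disjoint union $S\cup W$, with $|S|=s$ and $|W|=m$, and whose edges all have exactly one vertex in $S$. For large $n$,
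\[
g(n-s)\leq f_k(n,r)\leq g(n-s)+\eps\binom{n}{k-1}.
\]
If we delete a random vertex of $W$, then each edge survives with probability $\binom{m-1}{k-1}/\binom{m}{k-1}$. Hence, as in the averaging argument of Katona, Nemetz and Simonovits \cite{KNS}, the ratio $g(m)/\binom{m}{k-1}$ is non-increasing for $m\geq k-1$. Let $\gamma$ be its limit. The lower and upper limits of $f_k(n,r)/\binom{n}{k-1}$ both lie in $[\gamma,\gamma+\eps]$. As $\eps$ is arbitrary, $\pi(k,r)$ exists.

Now let $t=\lceil r^{1/(k-1)}\rceil\geq 2$, and take a $k$-graph attaining $g(m)$. By Lemma~\ref{lem:links}, only $o(m^{k-1})$ sets belong to $t$ or more of the $s$ links $G_x$. Thus
\[
g(m)=\sum_{x\in S}e(G_x)\leq (t-1)\binom{m}{k-1}+o(m^{k-1}).
\]
So $\gamma\leq t-1$ and $\pi(k,r)\leq t-1+\eps$, which completes the proof.
\end{proof}

In the setting of Theorem~\ref{thm:stability}, the links almost partition the $(k-1)$-sets. We show that two sets differing in one vertex rarely belong to different links, and deduce that one link contains nearly everything.

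\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\delta=\eps/(4k)$, and let $H$ be an $r$-free $n$-vertex $k$-graph with at least $(1-\delta)\binom{n}{k-1}$ edges. Apply Corollary~\ref{cor:cover}(a), with $\delta$ in place of $\eps$, to get a set $S$ of bounded size, and let $W=V(H)\setminus S$. Then $\sum_{x\in S}e(G_x)\geq(1-2\delta)\binom{n}{k-1}$. By Lemma~\ref{lem:links} with $t=2$, any two links share $o(n^{k-1})$ edges. Give each set in $\bigcup_{x\in S}G_x$ a \emph{colour} $x$ such that the set belongs to $G_x$. The proportion of $(k-1)$-subsets of $W$ with no colour is then at most $2\delta+o(1)$.

\medskip
\noindent\emph{Claim.} Let $x,y\in S$ be distinct, and let $a,b\in W$ be distinct. There are $o(n^{k-2})$ sets $T\subset W\setminus\{a,b\}$ with $T\cup\{a\}\in G_x$ and $T\cup\{b\}\in G_y$.

\medskip
\noindent\emph{Proof of Claim.} By Lemma~\ref{lem:box}, it is enough to show that these $(k-2)$-sets do not contain a copy of $K^{(k-2)}(2)$. Suppose that they do, and let $Q$ be its vertex set. The copy has $2^{k-2}\geq r$ edges, and the complement in $Q$ of each edge is again an edge. For $r$ of its edges $T$, consider the matching formed by
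\[
T\cup\{a,x\}\qquad\text{and}\qquad (Q\setminus T)\cup\{b,y\}.
\]
These $r$ matchings of $H$ are pairwise edge-disjoint and have vertex set $Q\cup\{a,b,x,y\}$. By Observation~\ref{obs:match}, this is impossible.\hfill$\boxdot$

\medskip
Let $z_1,\dots,z_{2k-2}$ be a uniformly random sequence of distinct vertices of $W$, and let $A_i=\{z_i,\dots,z_{i+k-2}\}$ for $1\leq i\leq k$. Each $A_i$ is uniformly distributed, so it is uncoloured with probability at most $2\delta+o(1)$. For $i<k$, conditioning on $z_i$ and $z_{i+k-1}$ and applying the claim shows that $A_i$ and $A_{i+1}$ have two different colours with probability $o(1)$. Hence $A_1$ and $A_k$ are coloured and have the same colour with probability at least $1-2k\delta-o(1)$.

On the other hand, given $A_1$, the set $A_k$ is a uniformly random $(k-1)$-subset of $W\setminus A_1$. The probability in question is therefore at most $\max_{x\in S}e(G_x)/\binom{|W|-k+1}{k-1}$. It follows that some vertex lies in at least $(1-\eps/2-o(1))\binom{n}{k-1}$ edges. Since $e(H)\leq(1+o(1))\binom{n}{k-1}$ by Theorem~\ref{thm:main}, this vertex has the required property.
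\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

By stability, an extremal hypergraph is close to a full star. As in \cite{MV,Kim}, the task is then to show that the edges avoiding the centre are outnumbered by the edges missing from the star. Suppose that the former have maximum degree $\rho n^{k-1}$. Corollary~\ref{cor:cover}(b) says that there are $O(\rho^{1/3}n^{k-1})$ of them. We will show that a single vertex of this degree already forces $\Omega(\rho^{1/4}n^{k-1})$ missing edges, provided that $\rho$ is not extremely small. A separate step rules out extremely small positive values of $\rho$.

Throughout this section, $r$ and $k$ are as in Theorem~\ref{thm:exact}, $n$ is large, and all constants depend only on $k$ and $r$. Set
\[
q=k/r,\qquad h=\lceil\log r\rceil,\qquad b=2^h,\qquad w=hb.
\]
Then $w\leq 4r\log r$, so that $4w\leq q\leq k-1$. Let $H$ be an $r$-free $k$-graph on a set $V$ of $n$ vertices, and let $v\in V$. Let $H'$ consist of the edges of $H$ avoiding $v$. Let $\M$ be the family of $(k-1)$-sets $A\subset V\setminus\{v\}$ with $A\cup\{v\}\notin H$, and write $|\M|=\beta n^{k-1}$.

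Call a set $T\subset V\setminus\{v\}$ of size $i\leq k-1$ \emph{bad} if it is contained in at least $\frac{1}{2r}\binom{n}{k-1-i}$ members of $\M$. By double counting, there is a constant $C_1$ such that, for each $0\leq i\leq k-1$,
\begin{equation}\label{eq:bad}
\text{the number of bad $i$-sets is at most }\ \frac{2r\binom{k-1}{i}|\M|}{\binom{n}{k-1-i}}\leq C_1\beta n^i.
\end{equation}
Sets that are not bad can be completed to edges through $v$ simultaneously.

\begin{lemma}\label{lem:extend}
Let $W\subset V\setminus\{v\}$ have size at most $2k$, and let $T_1,\dots,T_r\subset W$ be sets of the same size $i\leq k-1$, none of which is bad. Then there is a set $Z\subset V\setminus(W\cup\{v\})$ of size $k-1-i$ such that $T_j\cup Z\cup\{v\}\in H$ for all $j\in[r]$.
\end{lemma}

\begin{proof}
There are at least $\binom{n-2k-1}{k-1-i}\geq\frac12\binom{n}{k-1-i}$ candidates for $Z$, and each $T_j$ rules out fewer than $\frac1{2r}\binom{n}{k-1-i}$ of them.
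\end{proof}

The next lemma is the main step. Its point is that a link of density $\rho$ forces the missing edges to have density far larger than $\rho$.

\begin{lemma}\label{lem:missing}
There is a constant $c>0$ such that the following holds. Let $4w\leq\ell\leq k-1$ and $\rho\geq n^{-3/2}$, and suppose that some set $F$ of $k-\ell$ vertices is contained in at least $\rho n^{\ell}$ edges of $H'$. Then $\beta\geq c\rho^{1/4}$.
\end{lemma}

\begin{proof}
Call a $w$-tuple of distinct vertices of $V\setminus\{v\}$ \emph{clean} if no subset of its entries is bad. By \eqref{eq:bad}, at most $C_2\beta n^w$ such tuples fail to be clean, where $C_2=2^ww!\,C_1$. We will show that $(C_2\beta)^4>\rho/2$, which proves the lemma. Suppose instead that $(C_2\beta)^4\leq\rho/2$.

There are at least $\rho n^\ell$ ordered $\ell$-tuples whose entries, together with $F$, form an edge of $H'$. Split the first $4w$ coordinates into four groups of $w$. At most $(C_2\beta)^4n^\ell\leq\rho n^\ell/2$ of the tuples are clean in none of the four groups. Hence there is one group in which at least $\rho n^\ell/8$ of them are clean. By averaging over the other $\ell-w$ coordinates, we find a set $K\supset F$ of size $k-w$ and at least $\rho n^w/8$ clean $w$-tuples whose entries, together with $K$, form an edge of $H'$.

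By considering a random partition, we can choose disjoint sets $V_1,\dots,V_w$ such that at least $\rho n^w/(8w^w)$ of these tuples lie in $V_1\times\dots\times V_w$. Regard them as the edges of an auxiliary $h$-partite $h$-graph whose $a$th part is
\[
V_{(a-1)b+1}\times\dots\times V_{ab}.
\]
This $h$-graph has at most $hn^b$ vertices and $\Omega(n^{w-3/2})$ edges. Since $b(h-1/2^{h-1})=w-2$, Lemma~\ref{lem:box} shows that it contains $K^{(h)}(2)$, and such a copy necessarily has two vertices in each part. In other words, there are $b$-sets $P_a^0\neq P_a^1$, for $a\in[h]$, with the following properties. The sets $K,\ P_1^0\cup P_1^1,\ \dots,\ P_h^0\cup P_h^1$ are pairwise disjoint and, for every $\sigma\in\{0,1\}^h$, the set
\[
P^\sigma=P_1^{\sigma_1}\cup\dots\cup P_h^{\sigma_h}
\]
has no bad subset and satisfies $K\cup P^\sigma\in H'$. Note that the $2^h$ sets $P^\sigma$ are distinct.

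Let $W=K\cup\bigcup_{a}(P_a^0\cup P_a^1)$ and $T^\sigma=W\setminus(K\cup P^\sigma)$. The sets $T^\sigma$ are distinct and have the same size $|W|-k\leq w$. Moreover, $T^\sigma\subset P^{\bar\sigma}$, where $\bar\sigma$ differs from $\sigma$ in every coordinate, so $T^\sigma$ is not bad. As $2^h\geq r$, we can choose $r$ vectors $\sigma$ and apply Lemma~\ref{lem:extend} to the corresponding sets $T^\sigma$, obtaining a set $Z$. For each chosen $\sigma$, the edges
\[
K\cup P^\sigma\qquad\text{and}\qquad T^\sigma\cup Z\cup\{v\}
\]
form a matching in $H$ with vertex set $W\cup Z\cup\{v\}$. These $r$ matchings are pairwise edge-disjoint, so Observation~\ref{obs:match} contradicts that $H$ is $r$-free.
\end{proof}

The divisibility of $k$ by $r$ is used only in the next lemma. The configuration in its proof is the natural extension of the one used for $r=2$ in \cite{MV}; see also \cite{Kim}.

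\begin{lemma}\label{lem:edge}
Every edge of $H'$ contains a bad set of size $k-q$.
\end{lemma}

\begin{proof}
Partition an edge $E\in H'$ into sets $E_1,\dots,E_r$ of size $q$, and suppose that none of the sets $E\setminus E_j$ is bad. By Lemma~\ref{lem:extend}, there is a set $Z$, disjoint from $E\cup\{v\}$, such that the $r$ distinct sets $(E\setminus E_j)\cup Z\cup\{v\}$ are edges of $H$. Each vertex of $Z\cup\{v\}$ lies in all of them, and each vertex of $E$ lies in exactly $r-1$ of them. Together with $E$, they form an $r$-regular subgraph, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $H$ be an $r$-free $n$-vertex $k$-graph with at least $\binom{n-1}{k-1}$ edges. Since $r\leq 2^{k-2}$, Theorem~\ref{thm:stability} allows us to choose $v$ so that $e(H')=o(n^{k-1})$. As $e(H)=\binom{n-1}{k-1}-|\M|+e(H')$, we have
\begin{equation}\label{eq:balance}
e(H')\geq|\M|=\beta n^{k-1}.
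\end{equation}
If $H'$ has no edges, then $\M$ is empty and $H$ is a full star. Suppose therefore that $H'$ has an edge.

By Lemma~\ref{lem:edge}, some set is bad, so $\beta>0$. By the same lemma, together with \eqref{eq:bad} and \eqref{eq:balance}, some $(k-q)$-set is contained in at least
\[
\frac{e(H')}{C_1\beta n^{k-q}}\geq\frac{n^{q-1}}{C_1}
\]
edges of $H'$. Applying Lemma~\ref{lem:missing} with $\ell=q$ and density $1/(C_1n)$, we get $\beta=\Omega(n^{-1/4})$.

Now write $\Delta(H')=\rho n^{k-1}$. By \eqref{eq:balance}, we have $\rho\geq e(H')/n^k\geq\beta/n=\Omega(n^{-5/4})$. We can therefore apply Lemma~\ref{lem:missing} again, this time with $\ell=k-1$ and with $F$ consisting of a vertex of maximum degree in $H'$. Combining its conclusion with \eqref{eq:balance} and with Corollary~\ref{cor:cover}(b), applied to $H'$, gives
\[
c\rho^{1/4}\leq\beta\leq\frac{e(H')}{n^{k-1}}\leq C\rho^{1/3}.
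\]
Thus $\rho\geq(c/C)^{12}$. However, $\rho\leq e(H')/n^{k-1}=o(1)$, which is a contradiction for large $n$.
\end{proof}

\section{Hypergraphs without regular subgraphs}\label{sec:lower}

Propositions~\ref{prop:lower} and~\ref{prop:threshold} both come from the following construction. Its case $s=1$ also shows that the full star is $r$-free.

\begin{lemma}\label{lem:construction}
Let $G_1,\dots,G_s$ be $(k-1)$-graphs on a set $W$ such that, for each $i\in[s]$, every set of at most $(k-1)i$ vertices spans fewer than $r$ edges of $G_i$. Let $x_1,\dots,x_s$ be new vertices. Then the $k$-graph with edges $A\cup\{x_i\}$, for $i\in[s]$ and $A\in G_i$, is $r$-free.
\end{lemma}

\begin{proof}
Suppose that there is an $r$-regular subgraph, and that it contains $a\geq 1$ of the new vertices. It then has $ar$ edges, and so, by summing degrees over $W$, it has exactly $(k-1)a$ vertices in $W$. It contains some $x_i$ with $i\geq a$, and by the assumption on $G_i$ this vertex has degree less than $r$, a contradiction.
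\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $|W|=n-s$, and let each $G_i$ be complete. For $i=1$, the condition of Lemma~\ref{lem:construction} holds because $r\geq 2$. For $2\leq i\leq s$, it holds because $\binom{(k-1)i}{k-1}<(3i)^{k-1}\leq r$. This gives an $r$-free $k$-graph with $s\binom{n-s}{k-1}$ edges. Finally, $\max\{1,\lfloor y\rfloor\}>y/2$ for all $y>0$, so $s>\frac16r^{1/(k-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Let $s=2$ and $|W|=n-2$. Let $G_1$ be complete, and let $G_2$ be complete $(k-1)$-partite with parts as equal as possible. By the AM--GM inequality, any $2(k-1)$ vertices span at most $2^{k-1}<r$ edges of $G_2$. So Lemma~\ref{lem:construction} gives an $r$-free $k$-graph with $\big(1+(k-1)!/(k-1)^{k-1}+o(1)\big)\binom{n}{k-1}$ edges.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

For $k\geq 3$ and $r\geq 2$, we have shown that $f_k(n,r)=(\pi(k,r)+o(1))\binom{n}{k-1}$, where
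\[
\begin{cases}
\pi(k,r)=1 & \text{if } r\leq 2^{k-1},\\[2pt]
\max\big\{1,\tfrac16r^{1/(k-1)}\big\}<\pi(k,r)\leq\lceil r^{1/(k-1)}\rceil-1 & \text{if } r>2^{k-1}.
\end{cases}
\]
We have not determined the value of $\pi(k,r)$ in the second range. Let $\tau_i$ be the Tur\'an density of the family of all $(k-1)$-graphs with $(k-1)i$ vertices and $r$ edges, where $\tau_i=1$ if this family is empty. By Lemma~\ref{lem:box}, we have $\tau_i=0$ whenever $i^{k-1}\geq r$, and Lemma~\ref{lem:construction} gives $\pi(k,r)\geq\sum_{i\geq 1}\tau_i$. This suggests that finding the exact value may be as hard as notorious hypergraph Tur\'an problems.

\begin{qn}
Is $\pi(k,r)=\sum_{i\geq 1}\tau_i$ for all $k\geq 3$ and $r\geq 2$? In particular, is $\pi(3,5)=3/2$?
\end{qn}

\textbf{Growing degrees.} The logarithm in Theorem~\ref{thm:uniform} is inherited from Lemma~\ref{lem:sunflower}, and Theorem~\ref{thm:main} shows that it is not needed when $n$ is large in terms of $r$. We expect that it is never needed.

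\begin{conj}
For each $k\geq 3$ there is some $C$ such that $f_k(n,r)\leq Cr^{1/(k-1)}n^{k-1}$ for all $n$ and all $r\geq 2$.
\end{conj}

\textbf{Smaller uniformities.} We have not optimised the condition $k\geq 16r^2\log r$ in Theorem~\ref{thm:exact}. It arises because Lemma~\ref{lem:edge} supplies a link of uniformity only $k/r$, inside which Lemma~\ref{lem:missing} needs room for four groups of $w$ coordinates. It would be interesting to decide whether the theorem holds for every multiple $k\geq 2r$ of $r$.

\end{document}
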